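\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\title[Orbital stability of smooth periodic waves]{Orbital stability of smooth periodic waves of arbitrary amplitude for the $b$-family, generalized KdV and defocusing NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth periodic traveling wave of the $b$-family of Camassa--Holm equations with $b>0$ is orbitally stable under perturbations of the same period. This includes the Degasperis--Procesi equation. For $b<0$ the same holds for all waves with nonvanishing momentum. Using an energy and two Casimirs, we reduce stability to two Vakhitov--Kolokolov conditions, one attached to the trough of the wave and one to its crest. The method also gives the stability of all positive periodic waves of the generalized KdV equation with power $1<p\le5$, and of all nonvanishing waves with nonconstant periodic modulus of the defocusing NLS equation with power $p\ge3$.
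\end{abstract}
\maketitle

\section{Introduction}

We study the smooth periodic traveling waves of the $b$-family
\begin{equation}\label{bf}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
where $u(t,x)$ is real-valued, $m$ is the momentum variable and $b\neq0$ is a real parameter. The two integrable members of the family are the Camassa--Holm equation ($b=2$) and the Degasperis--Procesi equation ($b=3$); see \cite{DHH}.

Smooth solitary waves of \eqref{bf} on a nonzero background are orbitally stable for all $b>0$. Lafortune and Pelinovsky \cite{LP} derived a criterion for $b>1$, Long and Liu \cite{LL} verified it, and the range $0<b\le1$ was treated in \cite{LLLY}. The corresponding question for periodic waves was raised in \cite{LP}, both for $b>1$ and for $b\le1$.

For $b=2$, stability of periodic waves had been obtained from integrability by Lenells \cite{Len}, and an energy criterion is given in \cite{GMNP}. For $b=3$, Geyer and Pelinovsky \cite{GP} found a criterion for spectral stability. They proved it for small amplitudes, checked it numerically elsewhere, and left the general case open. For $b>1$, Ehrman and Johnson \cite{EJ} proved orbital stability under sign conditions on Jacobians of the period and the conserved quantities. These signs were not determined in general.

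The situation is similar for the generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{kdv}
u_t+u_{xxx}+f(u)_x=0.
\end{equation}
Stability criteria in terms of a $3\times3$ matrix of derivatives of period integrals were found in \cite{J,BJK,BMR16}. Stability has been decided in integrable cases \cite{ABS,An,BJK,DN}, along special one-parameter families (see \cite{AP}), and near the small-amplitude and solitary-wave limits \cite{J,BMR20}. In the remaining cases the criteria have been evaluated numerically \cite{BJK,BMR16}.

Our starting point is the work of Deng, Lafortune and Liu \cite{DLL} on solitary waves of the modified Camassa--Holm equation, which builds on \cite{HL,LP} and on the energy--Casimir method \cite{HMRW}. They use three conserved integrals that are local in $m$, so that the Hessian is a Sturm--Liouville operator. The two integrals without derivatives are merged into a single one, whose density has a double zero at the background level. Stability then follows from a Vakhitov--Kolokolov condition \cite{VK} for this integral.

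A periodic wave has no background level. We carry out the same construction twice, placing the double zero first at the trough and then at the crest. We show that the two resulting scalar conditions imply stability. Under natural monotonicity assumptions, one of them always holds, and the other is inherited from the solitary wave with the same trough and crest.

Let $\T=\R/L\mathbb Z$. The integrals we use have the form
\begin{equation}\label{F}
F_1=\int_\T\rho\,dx,\qquad F_2=\int_\T g(\rho)\,dx,\qquad
F_3=\int_\T\Big(\frac12\kappa(\rho)\rho_x^2+G(\rho)\Big)dx,
\end{equation}
with $\kappa>0$ and $g''>0$. For \eqref{bf} with $m>0$ we take
\begin{equation}\label{data}
\rho=m^{1/b},\qquad \kappa=\rho^{-3},\qquad G=\frac1{2\rho},\qquad
g=\begin{cases}\rho^b/(b(b-1)),&b\ne1,\\ \rho\log\rho,&b=1.\end{cases}
\end{equation}
For $b\neq1$, up to constant factors, $F_2$ is the Hamiltonian and $F_1,F_3$ are the Casimirs of the structure found in \cite{DHH}.

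Our main result is the following.

\begin{theorem}\label{th1}
Let $b\ne0$, and let $\phi(x-ct)$ be a smooth nonconstant traveling wave of \eqref{bf} with minimal period $L$. If $b<0$, assume that $\phi-\phi''$ has no zeros. Then there are $\delta,C>0$ such that, for every $u_0\in H^3(\T)$ with $\|u_0-\phi\|_{H^3}<\delta$, the solution of \eqref{bf} with datum $u_0$ is global and
\[
\sup_{t\in\R}\ \inf_{x_0\in\R}\|u(t)-\phi(\cdot+x_0)\|_{H^3}\le C\|u_0-\phi\|_{H^3}.
\]
\end{theorem}

Equation \eqref{kdv} conserves \eqref{F} with
\begin{equation}\label{datak}
\rho=u,\qquad\kappa=1,\qquad G'=-f,\qquad g=\rho^2/2.
\end{equation}

\begin{theorem}\label{th2}
Let $\phi(x-ct)$ be a nonconstant traveling wave of \eqref{kdv} with minimal period $L$ and range $[\phi_-,\phi_+]$, and let $f$ be smooth near this range. Assume one of the following.
\begin{enumerate}
\item[(i)] The function $f'$ is strictly increasing on $[\phi_-,\phi_+]$, and the solitary waves $S_\omega$ of speed $\omega$ on the background $\phi_-$ satisfy
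\[
\frac{d}{d\omega}\int_\R(S_\omega-\phi_-)^2dx\ge0
\]
at the speed for which $\max S_\omega=\phi_+$.
\item[(ii)] $f(u)=u^p$ with a real exponent $1<p\le5$, and $\phi>0$.
\item[(iii)] The function $f'$ is concave on $[\phi_-,\phi_+]$.
\end{enumerate}
Then there are $\delta,C>0$ such that, for every $u_0\in H^2(\T)$ with $\|u_0-\phi\|_{H^1}<\delta$, the solution of \eqref{kdv} with datum $u_0$ is global and
\[
\sup_{t\in\R}\ \inf_{x_0\in\R}\|u(t)-\phi(\cdot+x_0)\|_{H^1}\le C\|u_0-\phi\|_{H^1}.
\]
\end{theorem}

A variant of the argument applies to the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}-|\psi|^{p-1}\psi=0.
\end{equation}
Let $H^1_\Theta$ be the space of $\psi\in H^1_{\rm loc}(\R)$ with $\psi(x+L)=e^{i\Theta}\psi(x)$, normed by $H^1(0,L)$.

\begin{theorem}\label{th3}
Let $p\ge3$, and let $e^{-i\Omega t}\Phi(x)$ solve \eqref{nls}, where $\Phi\in H^1_\Theta$ and $|\Phi|$ is positive and nonconstant with minimal period $L$. Then there are $\delta,C>0$ such that, for every $\psi_0\in H^1_\Theta$ with $\|\psi_0-\Phi\|_{H^1}<\delta$, the solution with datum $\psi_0$ satisfies
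\[
\sup_{t\in\R}\ \inf_{x_0,\beta\in\R}\|\psi(t)-e^{i\beta}\Phi(\cdot+x_0)\|_{H^1}\le C\|\psi_0-\Phi\|_{H^1}.
\]
\end{theorem}

\begin{remark}
The hypotheses of Theorem \ref{th2} are close to optimal. If the inequality in (i) fails, periodic waves close enough to the solitary wave are spectrally unstable \cite{BMR20}. In particular, (ii) does not extend to any $p>5$. Positivity cannot be dropped from (ii), since some sign-changing waves are unstable for $p=3$ \cite{BJK,DN}. For $p=5$, a stability threshold among the positive waves is suggested in \cite{NCA}; by (ii), no loss of co-periodic stability occurs. Case (iii) covers all periodic waves for $f(u)=-u^{p}$ with $p\geq3$ odd.
\end{remark}

\begin{remark}
For $p=3$, the stability in Theorem \ref{th3} is due to Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH}. All three theorems concern perturbations with the period $L$ of the wave. We make no claim about subharmonic or localized perturbations.
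\end{remark}

For \eqref{bf}, the variational setting is that of \cite{LP,EJ}, and the passage from coercivity to stability is classical \cite{GSS}. The difference from \cite{EJ,GP,J,BJK,BMR16} lies in the proof of coercivity. We do not count negative eigenvalues, use monotonicity of the period, or compute Jacobians, and so we bypass the particular criteria of \cite{EJ,GP}. They are replaced by Propositions \ref{crit} and \ref{transfer}. The classical tools that enter are Jacobi's factorization of a second variation, Hadamard's finite part, and a comparison with the harmonic oscillator in the spirit of Opial \cite{Op}.

Section \ref{s2} recalls the well-posedness results. Section \ref{s3} characterizes the waves variationally and factorizes the Hessian. In Section \ref{s4} we derive the stability criterion, verify it, and prove the theorems. Appendix \ref{app} contains the computations for the conserved functionals.

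\section{Well-posedness}\label{s2}

For the $b$-family we use the following result; see \cite{EY,CH}.

\begin{proposition}\label{wp1}
For $u_0\in H^3(\T)$, equation \eqref{bf} has a unique maximal solution in $C((T_-,T_+);H^3(\T))$. It depends continuously on $u_0$ and is smooth if $u_0$ is smooth. It is global if its $H^3$ norm stays bounded.
\end{proposition}

The next result comes from the energy method of \cite{BS,Ka}, which works in the same way on the line and on the circle. The identity behind its last assertion is recalled in Appendix \ref{app}.

\begin{proposition}\label{wp2}
Let $f\in C^\infty(\R)$ and $u_0\in H^2(\T)$. Then \eqref{kdv} has a unique maximal solution in $C((T_-,T_+);H^2(\T))$. It depends continuously on $u_0$ and conserves $F_1,F_2,F_3$. It is global if its $H^1$ norm stays bounded.
\end{proposition}

For $p\ge3$, the nonlinearity in \eqref{nls} is locally Lipschitz on $H^1_\Theta$. The contraction principle and the conservation laws give a unique solution in $C(\R;H^1_\Theta)$ for each datum. Its mass, momentum and energy over one period are constant.

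\section{Smooth periodic wave solutions}\label{s3}

In this section we put the three profile equations into a common form and study the associated Hessian.

\subsection{The profile equation}

For \eqref{nls} we set
\begin{equation}\label{datan}
\rho=|\psi|^2,\qquad \kappa=\frac1{4\rho},\qquad G=\frac{\rho^{(p+1)/2}}{p+1},\qquad g=\frac1\rho.
\end{equation}
In all three cases, $\varrho$ denotes the profile of the wave in the variable $\rho$.

\begin{lemma}\label{prof}
In Theorem \ref{th1}, the function $\mu=\phi-\phi''$ has no zeros, and we may assume $\mu>0$. In each of the three theorems there are constants $\omega_0,\omega_1,\omega_2$ such that
\begin{equation}\label{P}
\frac12\kappa(\varrho)\varrho'^2=P(\varrho),\qquad P(\rho)=G(\rho)+\omega_0+\omega_1\rho+\omega_2g(\rho),
\end{equation}
and the zeros of $\varrho'$ are simple.
\end{lemma}

\begin{proof}
A traveling wave of \eqref{bf} satisfies $(\phi-c)\mu'+b\phi'\mu=0$. Thus $|\phi-c|^b\mu$ is constant on each component of $\{\phi\ne c\}$.

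Let $b>0$, and suppose that $\phi$ takes the value $c$. Then each component is a bounded interval $|x-x_0|<d$ on which $\mu=0$, so $\phi=c\cosh(x-x_0)/\cosh d$ there. It follows that $c\neq0$ and $|\phi|\le|c|$ on $\R$. But $\phi(x_0+d)=c$ and $\phi'(x_0+d)\ne0$, a contradiction. Hence $|\phi-c|^b\mu$ is constant on $\R$, and this constant is nonzero because $\phi\not\equiv0$. So $\mu$ has no zeros. For any $b$, the symmetry $u(t,x)\mapsto-u(t,-x)$ now allows us to take $\mu>0$.

With $\varrho=\mu^{1/b}$ we have $((\phi-c)\varrho)'=0$. Therefore $c-\phi=a\chi$, where $\chi=1/\varrho$ and $a\ne0$ is a constant, and
\[
\chi''=\chi+a^{-1}(\chi^{-b}-c).
\]
Multiplying the first integral of this equation by $\varrho$ gives \eqref{P} with $\omega_0=-c/a$ and $\omega_2=-b/a$.

For \eqref{kdv}, two integrations give \eqref{P} with $\omega_2=c$. For \eqref{nls}, write $\Phi=We^{i\vartheta}$ with $W>0$. Then $J=W^2\vartheta'$ is constant and $W''=W^p-\Omega W+J^2W^{-3}$. This gives \eqref{P} with $\omega_1=-\Omega/2$ and $\omega_2=-J^2/2$.

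In each case $\varrho$ is a nonconstant solution of a regular autonomous second-order equation. By uniqueness, $\varrho'$ and $\varrho''$ cannot vanish at the same point.
\end{proof}

\begin{remark}
Such waves of \eqref{bf} exist for every $b\neq0$. If $k>0$ and $c$ lies strictly between $k$ and $(b+1)k$, then $\phi=k$ is a center of the equation $\phi''=\phi-k\big((c-k)/(c-\phi)\big)^b$. The full family for $b>1$ is described in \cite{EJ}.
\end{remark}

\subsection{Variational characterization}

Let $w=w(\rho)$ be a primitive of $\sqrt\kappa$. Put $W=w(\varrho)$, and define $U$ by $U(w(\rho))=P(\rho)$. By Lemma \ref{prof},
\begin{equation}\label{W}
\frac12W'^2=U(W),\qquad W''=U'(W).
\end{equation}
Thus $W$ is a critical point of the action functional
\[
\Lambda(w)=F_3+\omega_0L+\omega_1F_1+\omega_2F_2=\int_\T\Big(\frac12w_x^2+U(w)\Big)dx.
\]
This functional is smooth near $W$ in $H^1(\T)$, and its Hessian at $W$ is
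\[
\cL=-\partial_x^2+U''(W).
\]
We write $\langle\cL v,v\rangle$ for the corresponding quadratic form on $H^1(\T)$. The derivatives of $F_1$ and $F_2$ at $W$ both vanish exactly on
\begin{equation}\label{T}
\mathcal T=\Big\{v\in H^1(\T):\ \int_\T\frac{v}{\sqrt{\kappa(\varrho)}}\,dx=\int_\T\frac{g'(\varrho)v}{\sqrt{\kappa(\varrho)}}\,dx=0\Big\}.
\end{equation}

Translate the wave so that $\varrho$ has its minimum at $0$, and put $\ell=L/2$. By \eqref{W} and the minimality of $L$, the function $W$ is even and $W'>0$ on $(0,\ell)$. We call $\rho_-=\varrho(0)$ the trough and $\rho_+=\varrho(\ell)$ the crest. They are simple zeros of $P$, and $P>0$ between them.

\subsection{Spectral properties of $\cL$}

The operator $\cL$ preserves parity. To study its even part, let $\cS$ be the space of smooth even $L$-periodic functions, and let
\[
\cS_0=\{h\in\cS:\ h(0)=h(\ell)=0\}.
\]
Elements of $\cS$ are even about both $0$ and $\ell$, whereas $W'$ is odd about these points and has simple zeros there. Hence, for $h_1,h_2\in\cS$, there is an expansion
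\begin{equation}\label{Q}
\int_\varepsilon^{\ell-\varepsilon}\frac{h_1h_2}{W'^2}\,dx=\frac{\rm const}{\varepsilon}+Q(h_1,h_2)+O(\varepsilon),\qquad\varepsilon\to0^+.
\end{equation}
This defines a symmetric bilinear form $Q$ on $\cS$. If $h_1h_2\in\cS_0$, then $Q(h_1,h_2)$ is an ordinary convergent integral. In particular, $Q$ is positive definite on $\cS_0$.

\begin{proposition}\label{spec}
Let $\cD v=W'v'-W''v$.
\begin{enumerate}
\item If $v\in H^1(\T)$ is odd, nonzero and orthogonal to $W'$, then $\langle\cL v,v\rangle>0$.
\item The map $\cD:\cS\to\cS$ is injective, and for $v,h\in\cS$,
\begin{equation}\label{fact}
Q(\cD v,h)=-\int_0^\ell\frac{h'}{W'}\,v\,dx,\qquad Q(\cD v,\cD v)=\frac12\langle\cL v,v\rangle.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Odd periodic functions satisfy Dirichlet conditions on $(0,\ell)$. Since $\cL W'=0$ and $W'>0$ there, $W'$ is the Dirichlet ground state. This proves (1).

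If $\cD v=0$, then $v$ is a multiple of $W'$ on $(0,\ell)$, and $v'(0)=0$ forces $v=0$. Next,
\[
\frac{h\,\cD v}{W'^2}=\Big(\frac{hv}{W'}\Big)'-\frac{h'}{W'}\,v.
\]
The function $hv/W'$ is odd about $0$ and about $\ell$, so its boundary values contribute no constant term to \eqref{Q}. This gives the first identity. The second follows from it, because $(\cD v)'=-W'\cL v$.
\end{proof}

\section{Orbital stability analysis}\label{s4}

For $k\in\{\rho_-,\rho_+\}$, define
\[
q_k(\rho)=g(\rho)-g(k)-g'(k)(\rho-k),\qquad G_k(\rho)=G(\rho)-G(k)-G'(k)(\rho-k).
\]
Up to a constant, $\int q_k(\rho)\,dx$ is a combination of $F_1$ and $F_2$. It is the analogue of the functional $\mathcal F$ of \cite{DLL} for the background $k$. We write $q_\pm=q_{\rho_\pm}$, and we regard functions of $\rho$ as elements of $\cS$ by composing them with $\varrho$. Our stability criterion is
\begin{equation}\label{VK}
Q(q_-,q_-)\le0\qquad\text{and}\qquad Q(q_+,q_+)\le0.
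\end{equation}
We first show that these two inequalities suffice.

\begin{lemma}\label{alg}
Let $Q$ be a symmetric bilinear form on a real vector space $V=V_0\oplus\R e_-\oplus\R e_+$, positive definite on $V_0$. Let $n\in V_0$, and assume that
\begin{equation}\label{algh}
Q(e_\pm,e_\pm)\le0,\qquad 0<Q(e_-,e_+)Q(n,n)\le Q(e_-,n)Q(e_+,n).
\end{equation}
Then $Q(h,h)>0$ for every $h\neq0$ that is $Q$-orthogonal to $e_-$, $e_+$ and $n$.
\end{lemma}

\begin{proof}
Normalize $Q(n,n)=1$, and put $a_\pm=Q(e_\pm,n)$ and $\tilde e_\pm=e_\pm-a_\pm n$. By \eqref{algh}, $a_-a_+>0$ and
\[
Q(\tilde e_\pm,\tilde e_\pm)\le-a_\pm^2,\qquad |Q(\tilde e_-,\tilde e_+)|=a_-a_+-Q(e_-,e_+)<a_-a_+.
\]
Thus $Q$ is negative definite on the span of $\tilde e_\pm$, which is a complement of $V_0$. Write $h=h_0+e$ with $h_0\in V_0$ and $e$ in this span. Since $Q(h,e)=0$, we get $Q(h,h)=Q(h_0,h_0)-Q(e,e)>0$.
\end{proof}

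\begin{proposition}\label{crit}
If \eqref{VK} holds, there is $c_0>0$ such that
\begin{equation}\label{coer}
\langle\cL v,v\rangle\ge c_0\|v\|_{H^1}^2\qquad\text{for all }v\in\mathcal T\text{ with }\langle v,W'\rangle=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $r$ be the function of $\rho$ such that $r+g$ is affine and $r(\rho_\pm)=0$. It is concave, it is positive on $(\rho_-,\rho_+)$, and it belongs to $\cS_0$. By convexity, $q_-/(\rho-\rho_-)$ increases and $r/(\rho-\rho_-)$ decreases on $(\rho_-,\rho_+)$. Hence $q_-/r$ increases. In the same way, $q_+/r$ decreases. Chebyshev's integral inequality for the finite measure $d\nu=r^2W'^{-2}dx$ on $(0,\ell)$ gives
\[
0<\int\frac{q_-}r\,\frac{q_+}r\,d\nu\int d\nu\le\int\frac{q_-}r\,d\nu\int\frac{q_+}r\,d\nu.
\]
All four integrals converge, since $q_-q_+$, $r^2$ and $q_\pm r$ lie in $\cS_0$. Together with \eqref{VK}, this is \eqref{algh} for $V=\cS$, $V_0=\cS_0$, $e_\pm=q_\pm$ and $n=r$.

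Let $0\ne v\in\cS\cap\mathcal T$. By \eqref{T} and \eqref{fact}, $\cD v$ is $Q$-orthogonal to $1$, $\varrho$ and $g(\varrho)$, and hence to $q_\pm$ and $r$. Lemma \ref{alg} and Proposition \ref{spec}(2) give $\langle\cL v,v\rangle>0$.

By density, the form is nonnegative on all even $v\in\mathcal T$. If it vanishes at such a $v$, then $v$ is a minimizer, so $\cL v$ is a linear combination of the two smooth weights in \eqref{T}. Then $v$ is smooth, and therefore zero. The conditions \eqref{T} involve only the even part of $v$, and $\langle v,W'\rangle=0$ involves only the odd part. By Proposition \ref{spec}(1), the form is thus positive definite on the subspace in \eqref{coer}. It is a compact perturbation of $\|v\|_{H^1}^2$, so it is coercive there.
\end{proof}

\subsection{Analysis of the Vakhitov--Kolokolov conditions}

Fix $k\in\{\rho_-,\rho_+\}$, and let $k_*$ be the other endpoint. For $\rho$ between $k$ and $k_*$, set
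\[
s=|\rho-k|,\qquad \sigma=\Big|\int_k^\rho\sqrt{\kappa q_k}\Big|,\qquad A=\frac s{q_k},\qquad B=\frac{G_k}{q_k}.
\]
We regard $A$ and $B$ as functions of $\sigma\in(0,\sigma_*]$, where $\sigma_*$ corresponds to $k_*$. Since $P(k)=0$, we have
\begin{equation}\label{Psi}
P/q_k=\alpha A+B+\omega_2,\qquad\alpha=|P'(k)|>0.
\end{equation}

Call $\Psi\in C^\infty((0,\sigma_*])$ \emph{admissible} if $\Psi_\sigma(\sigma_*)<0$ and $\Psi-\Psi(\sigma_*)$ has a positive lower bound on each interval $(0,\sigma_*-\delta]$, $\delta>0$. For such $\Psi$, define $\cK[\Psi]$ by
\begin{equation}\label{K}
\int_0^{\sigma_*-\delta}\frac{d\sigma}{(\Psi-\Psi(\sigma_*))^{3/2}}
=\frac{2}{|\Psi_\sigma(\sigma_*)|^{3/2}\,\delta^{1/2}}+\cK[\Psi]+O(\delta^{1/2}).
\end{equation}

\begin{lemma}\label{Klem}
\begin{enumerate}
\item The function $\alpha A+B$ is admissible, and $Q(q_k,q_k)=2^{-3/2}\cK[\alpha A+B]$.
\item If $\Psi$ is admissible and $-\Psi_\sigma/\sigma$ is nonincreasing, then $\cK[\Psi]\le0$.
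\item The admissible functions with $\cK\le0$ form a convex cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Admissibility follows from \eqref{Psi}, because $\rho_\pm$ are simple zeros of $P$. By \eqref{P},
\[
q_k^2\,W'^{-2}\,|dx|=2^{-3/2}(P/q_k)^{-3/2}\,|d\sigma|.
\]
The integral converges at the endpoint where $\varrho=k$. At distance $\varepsilon$ from the other endpoint, evenness gives $\delta=\sigma_*-\sigma=C\varepsilon^2(1+O(\varepsilon^2))$ with $C>0$. Hence $\delta^{-1/2}=C^{-1/2}\varepsilon^{-1}+O(\varepsilon)$, and the constant terms in \eqref{Q} and \eqref{K} correspond to each other.

(2) Integrating the hypothesis gives
\[
\Psi-\Psi(\sigma_*)\ge\Psi_0:=|\Psi_\sigma(\sigma_*)|\,\frac{\sigma_*^2-\sigma^2}{2\sigma_*}.
\]
The two sides have the same slope at $\sigma_*$, so $\cK[\Psi]\le\cK[\Psi_0]$. Moreover $\cK[\Psi_0]=0$, because the expansion of
\[
\int_0^{\sigma_*-\delta}(\sigma_*^2-\sigma^2)^{-3/2}d\sigma=\frac{\sigma_*-\delta}{\sigma_*^2\sqrt{2\sigma_*\delta-\delta^2}}
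\]
has no constant term.

(3) We have $\cK[\lambda\Psi+{\rm const}]=\lambda^{-3/2}\cK[\Psi]$ for $\lambda>0$. It is therefore enough to consider convex combinations of functions that vanish at $\sigma_*$ with slope $-1$. These all have the same divergent term in \eqref{K}. The claim then follows from the convexity of $t\mapsto t^{-3/2}$.
\end{proof}

The next proposition relates \eqref{VK} to solitary waves. Put $\Gamma=G''/g''$.

\begin{proposition}\label{transfer}
We have $A_\sigma<0$. If $\Gamma$ is strictly decreasing in $s$, then also $B_\sigma<0$. Assume in addition that
\begin{equation}\label{H}
-A_\sigma\ \text{ is nonincreasing in }\sigma.
\end{equation}
Then $Q(q_k,q_k)\le0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ is nondecreasing in $s$;
\item[(b)] $\Gamma$ is strictly decreasing in $s$, and $\cK[B]\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
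In this proof, primes denote derivatives in $s$. Put $\tilde q=sq_k'-q_k$ and $\tilde G=sG_k'-G_k$. Both vanish at $s=0$, and $\tilde q'=sq_k''>0$, $\tilde G'=\Gamma\tilde q'$. Thus $\bar\Gamma=\tilde G/\tilde q$ is a weighted average of $\Gamma$ over $[0,s]$, and
\[
\bar\Gamma'=(\Gamma-\bar\Gamma)\,\tilde q'/\tilde q.
\]
Direct differentiation gives
\[
A'=-\frac{\tilde q}{q_k^2}<0,\qquad B'=-HA',\qquad\text{where}\quad H=\frac{\bar\Gamma q_k-G_k}{s},\quad H'=\frac{q_k}s\,\bar\Gamma',\quad H(0^+)=0.
\]
If $\Gamma$ is strictly decreasing, then $\bar\Gamma'<0$, so $H<0$ and $B'<0$.

In case (a), $H$ is nondecreasing. For $\Psi=\alpha A+B$ we have $-\Psi_\sigma=(-A_\sigma)(\alpha-H)$. The second factor is positive at $\sigma_*$ by admissibility, hence positive throughout. So $-\Psi_\sigma$ is a product of positive nonincreasing functions, and parts (1) and (2) of Lemma \ref{Klem} apply.

In case (b), $A$ and $B$ are admissible, and $\cK[A]\le0$ by \eqref{H} and Lemma \ref{Klem}(2). Parts (1) and (3) of that lemma complete the proof.
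\end{proof}

The condition in (b) is the usual Vakhitov--Kolokolov condition, with equality allowed. Indeed, suppose $B_\sigma<0$, and let $\omega_*=-B(\sigma_*)$. For $\omega$ near $\omega_*$, the equation
\[
\tfrac12\kappa(S)S'^2=G_k(S)+\omega q_k(S)
\]
has a solitary wave $S_\omega$ on the background $k$. At $\omega=\omega_*$ its extreme value is $k_*$.

\begin{lemma}\label{sol}
If $B_\sigma<0$, then
\[
\frac{d}{d\omega}\Big|_{\omega=\omega_*}\int_\R q_k(S_\omega)\,dx=-\frac{\cK[B]}{\sqrt2}.
\]
\end{lemma}

\begin{proof}
The integral equals $\sqrt2\int(B+\omega)^{-1/2}d\sigma$, taken from $0$ to the zero of $B+\omega$. Omit the factor $\sqrt2$, and split at $\sigma_1=\sigma_*-\delta$. The derivative of the first part at $\omega_*$ is $-\frac12$ times the left side of \eqref{K} with $\Psi=B$. The second part is
\[
\int_0^{B(\sigma_1)+\omega}t^{-1/2}\,\big|(B^{-1})'(t-\omega)\big|\,dt,
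\]
and its derivative at $\omega_*$ is $|B_\sigma(\sigma_*)|^{-3/2}\delta^{-1/2}+O(\delta^{1/2})$. Add the two parts and let $\delta\to0$.
\end{proof}

\subsection{Verification of the stability criterion \eqref{VK}}

\begin{lemma}\label{verb}
Every wave in Theorem \ref{th1} satisfies \eqref{VK}.
\end{lemma}

\begin{proof}
Scaling $\rho$ multiplies $A$, $B$ and $\sigma$ by positive constants, so we may take $k=1$. Write $\rho=e^\theta$. Here $\Gamma=\rho^{-b-1}$. It is nondecreasing in $s$ on the side where $(b+1)\theta\le0$, and strictly decreasing in $s$ on the side where $(b+1)\theta>0$. By Proposition \ref{transfer} and Lemma \ref{Klem}(2), it suffices to prove two facts:
\begin{itemize}
\item $|A_\sigma|$ decreases with $|\theta|$ on both sides of $\theta=0$;
\item $|B_\sigma|$ decreases with $|\theta|$ on the side $(b+1)\theta>0$.
\end{itemize}

Put
\[
\gamma=b-1,\qquad \hat q=\frac{q_1}\rho,\qquad y=\frac{\rho-1}{q_1},\qquad z=\frac1{\rho-1}.
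\]
Then $A=|y|$, $B=\frac12(1-\rho^{-1})y$ and $|\sigma_\theta|=\hat q^{1/2}$. Note that $z>0$ for $\theta>0$ and $z<-1$ for $\theta<0$. From the identity $\rho q_1'(\rho)-bq_1=\rho-1$ we get $(\log\hat q)_\theta=\gamma+y$, and then
\[
X:=-(\log A)_\theta=\gamma+y-z,\qquad Y:=-(\log B)_\theta=X-z,
\]
\[
y_\theta=-yX,\qquad z_\theta=-z(1+z).
\]
As $\theta\to0$, we have $y=2/\theta-(2\gamma+1)/3+O(\theta)$ and $z=1/\theta-1/2+O(\theta)$. Hence $X\sim1/\theta$ and $Y\to(b+1)/3$.

\emph{The function $A$.} Since $A_\sigma<0$, the function $X$ has the sign of $\theta$. From $|A_\sigma|=A|X|\hat q^{-1/2}$ we obtain $(\log|A_\sigma|)_\theta=-M/X$, where
\[
M=\tfrac32X^2+\tfrac12zX-X_\theta=\tfrac52X^2+\tfrac32zX-\gamma X-z(1+z).
\]
We must show that $M>0$. This holds near $0$, where $M\sim3/\theta^2$. Differentiating the last expression gives
\[
M_\theta=(5X+\tfrac32z-\gamma)X_\theta-(\tfrac32X-1-2z)z(1+z).
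\]
At a zero of $M$ we have $X_\theta=\frac12X(3X+z)$ and $5X+\frac32z-\gamma=\frac52X+z(1+z)/X$. At such a point, therefore,
\[
M_\theta=\tfrac54X^2(3X+z)+z(1+z)(1+\tfrac52z).
\]
Both terms have the sign of $\theta$. On either side, however, the zero closest to the origin would satisfy $\theta M_\theta\le0$. So $M$ has no zeros.

\emph{The function $B$.} Let $(b+1)\theta>0$. Then $B_\sigma<0$, so $Y$ has the sign of $\theta$. As before, $(\log|B_\sigma|)_\theta=-N/Y$, where
\[
N=\tfrac32Y^2+zY-Y_\theta=\tfrac52Y^2+4zY-\gamma Y-(\gamma+2)z.
\]
Near $0$ we have $N\sim(b+1)/(3\theta)>0$. Moreover,
\[
N_\theta=(5Y+4z-\gamma)Y_\theta-(4Y-\gamma-2)z(1+z).
\]
Put $D=\gamma-\frac52Y$. At a zero of $N$,
\[
Y_\theta=Y(\tfrac32Y+z),\qquad(4Y-\gamma-2)z=YD,\qquad XD=z(\tfrac32Y-2).
\]
Consequently, at such a point,
\begin{align*}
\frac XY\,N_\theta&=(\tfrac52Y+4z)(\tfrac32Y+z)(Y+z)-z(\tfrac32Y-2)(\tfrac32Y+2z+1)\\
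&=\tfrac{15}4Y^3+10Y^2z+\tfrac12Yz(19z+3)+2z(2z^2+2z+1).
\end{align*}
Each of the four terms has the sign of $\theta$, and $X/Y>0$. The argument used for $M$ shows that $N>0$.
\end{proof}

For $b>0$, the second half of this proof recovers, through Lemma \ref{sol}, the non-strict form of the solitary-wave inequalities proved by other methods in \cite{LL,LLLY}.

\begin{lemma}\label{verk}
Every wave in Theorem \ref{th2} satisfies \eqref{VK}.
\end{lemma}

\begin{proof}
By \eqref{datak}, we have $\Gamma=-f'$ and
\[
\sigma=\frac{s^2}{2\sqrt2},\qquad A=\frac2s,\qquad B=-2\int_0^1(1-t)f'(k\pm ts)\,dt,
\]
with the upper sign for $k=\phi_-$ and the lower sign for $k=\phi_+$. Condition \eqref{H} holds, since $-A_\sigma$ is a positive multiple of $s^{-3}$.

In cases (i) and (ii), $f'$ is strictly increasing. Proposition \ref{transfer}(a) then applies at the crest, and at the trough we need only $\cK[B]\le0$. In case (i) this is the hypothesis, by Lemma \ref{sol}. In case (ii), $-B_\sigma/\sigma$ is a positive multiple of
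\[
\int_0^1t(1-t)\,\frac{(k+ts)^{p-2}}{s^3}\,dt.
\]
The integrand is nonincreasing in $s$ because $k>0$ and $p\le5$. Lemma \ref{Klem}(2) gives $\cK[B]\le0$.

In case (iii), $\Psi=\alpha A+B$ is convex in $s$ for both choices of $k$, and its derivative is negative at the far endpoint. So $-\Psi_s$ is positive and nonincreasing. The same is then true of $-\Psi_\sigma/\sigma$, which is a positive multiple of $-s^{-3}\Psi_s$. Lemma \ref{Klem} gives \eqref{VK}.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{pf}

By Lemmas \ref{verb} and \ref{verk} and Proposition \ref{crit}, estimate \eqref{coer} holds. For $K>0$, consider the conserved, translation-invariant functional
\[
\mathcal V(w)=\Lambda(w)-\Lambda(W)+K\sum_{j=1}^2\big(F_j(w)-F_j(W)\big)^2.
\]
Both $\mathcal V$ and its first derivative vanish at $W$. Its second variation is
\[
\langle\cL v,v\rangle+2K\sum_{j=1}^2\big(F_j'(W)v\big)^2.
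\]
Split $\{W'\}^\perp$ into its intersection with $\mathcal T$ and a finite-dimensional complement. The sum over $j$ is positive definite on this complement. Hence \eqref{coer} and Young's inequality show that the second variation is coercive on $\{W'\}^\perp$ when $K$ is large.

Let $d(w)=\inf_{x_0}\|w(\cdot+x_0)-W\|_{H^1}$. Choose $x_0$ to minimize the $L^2$ norm of $v=w(\cdot+x_0)-W$. Then $\langle v,W'\rangle=0$. Also $\|v\|_{H^1}\to0$ as $d(w)\to0$, because the $L^2$ and $H^1$ topologies agree on the compact set of translates of $W$. Taylor's formula at this translate gives a lower bound for $\mathcal V$, and at the translate realizing $d(w)$ it gives an upper bound. Thus there are $d_0>0$ and $C_1\geq1$ such that
\begin{equation}\label{lyap}
C_1^{-1}d(w)^2\le\mathcal V(w)\le C_1d(w)^2\qquad\text{whenever }d(w)\le d_0.
\end{equation}
If $d(w(0))<d_0/C_1$, then conservation of $\mathcal V$ and continuity in time give $d(w(t))\le C_1d(w(0))$ on the whole interval of existence.

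For \eqref{bf}, the map $u\mapsto w(m^{1/b})$ commutes with translations. It is bi-Lipschitz from an $H^3$ neighborhood of the orbit of $\phi$, on which $m>0$, onto an $H^1$ neighborhood of the orbit of $W$. This gives the estimate in Theorem \ref{th1}, and Proposition \ref{wp1} gives global existence.

For \eqref{kdv} we have $w=u$. We first modify $f$ outside a neighborhood of $[\phi_-,\phi_+]$ so that it is smooth on $\R$. By the estimate, the solution takes its values in that neighborhood if $\delta$ is small. It is global by Proposition \ref{wp2}. \qed

\subsection{Proof of Theorem \ref{th3}}

\emph{Step 1: the Hessian.} Near the orbit of $\Phi$, write $\psi=we^{i\vartheta}$ with $w>0$, and put $\eta=\vartheta_x-J/w^2$, where $J$ is the constant in the proof of Lemma \ref{prof}. Then $(w,\eta)\in H^1(\T)\times L^2(\T)$, and the wave corresponds to $(W,0)$. The distance in the theorem is locally equivalent to the distance from $(w,\eta)$ to the translates of $(W,0)$. The three quantities
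\begin{equation}\label{ncon}
\int_\T w^2dx,\qquad\int_\T w^2\eta\,dx,\qquad\int_\T(\eta+Jw^{-2})\,dx
\end{equation}
are conserved. The first is the mass and the second is the momentum minus $JL$. The third is continuous in time with values in $\Theta+2\pi\mathbb Z$. Adding a constant and multiples of the first and third to the energy gives the conserved functional
\[
\Lambda(w)+\frac12\int_\T w^2\eta^2dx.
\]
It is critical at $(W,0)$, with Hessian $\langle\cL v,v\rangle+\int_\T\varrho\eta^2dx$.

On $\cS\times\cS$, define
\[
\widehat Q\big((h_1,\eta_1),(h_2,\eta_2)\big)=Q(h_1,h_2)+\int_0^\ell\varrho\,\eta_1\eta_2\,dx.
\]
This form is positive definite on $\cS_0\times\cS$. By \eqref{fact}, the Hessian at a smooth even pair $(v,\eta)$ is $2\widehat Q(h,h)$, where $h=(\cD v,\eta)$. If this pair satisfies the linearized constraints \eqref{ncon}, then $h$ is $\widehat Q$-orthogonal to
\begin{equation}\label{four}
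(1,0),\qquad(\varrho,0),\qquad(0,1),\qquad(J/\varrho,-1/\varrho).
\end{equation}

Put $X=1/\rho_--1/\varrho$ and $Y=1/\varrho-1/\rho_+$. These are positive on $(0,\ell)$ and have constant sum. With $r$ as in the proof of Proposition \ref{crit}, we have $q_-=\varrho X^2$, $q_+=\varrho Y^2$ and $r=\varrho XY$. Let $\bar X,\bar Y$ be the averages over $(0,\ell)$ with weight $\varrho$. The vectors
\[
e_-=(Jq_-,X),\qquad e_+=(Jq_+,-Y),\qquad n=(Jr,Y-\bar Y)
\]
lie in the span of \eqref{four}. We check \eqref{algh} for them.

\emph{Step 2: the mixed terms.} The function $P-J^2r/2$ differs from $G$ by an affine function and vanishes at $\rho_\pm$. Since $G$ is strictly convex, $0<W'^2=2P<J^2r$ on $(0,\ell)$. In particular $J\ne0$, so $e_\pm$ span a complement of $\cS_0\times\cS$. Also, $d\nu=(J^2r/W'^2-1)\varrho\,dx$ is a positive finite measure. Let $M_0=\int_0^\ell\varrho\,dx$. Using $Y-\bar Y=\bar X-X$, we find
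\begin{align*}
\widehat Q(e_-,e_+)&=\int XY\,d\nu,&\widehat Q(n,n)&=\int XY\,d\nu+M_0\bar X\bar Y,\\
\widehat Q(e_-,n)&=\int X^2d\nu+M_0\bar X^2,&\widehat Q(e_+,n)&=\int Y^2d\nu+M_0\bar Y^2.
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\widehat Q(e_-,n)\widehat Q(e_+,n)\ge\widehat Q(n,n)^2\ge\widehat Q(n,n)\widehat Q(e_-,e_+)>0.
\]

\emph{Step 3: the diagonal terms.} Let $k=\rho_\pm$ and $\Psi=\alpha A+B$. We claim that $\log\Psi$ is convex in $\sigma$. To prove this we may scale $k$ to $1$. Then $\partial_\sigma=\frac{2\rho}{\rho-1}\partial_\rho$ and
\[
\Psi=\frac{\alpha\rho}{|\rho-1|}+\rho R,\qquad R=C\int_0^1(1-t)(1-t+t\rho)^{a}dt,\qquad a=\frac{p-3}2\ge0,
\]
with positive constants $\alpha$ and $C$.

For $\rho<1$, applying $-\partial_\sigma\log$ to $\rho/(1-\rho)$ and to $\rho(1-t+t\rho)^a$ gives, respectively,
\[
\frac2{(1-\rho)^2}\qquad\text{and}\qquad\frac2{1-\rho}\Big(1+\frac{at\rho}{1-t+t\rho}\Big).
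\]
Both increase with $\rho$, and so decrease with $\sigma$. Sums and integrals of log-convex functions are log-convex, which proves the claim on this side.

For $\rho>1$,
\[
-\partial_\sigma\log\Psi=\frac2{(\rho-1)^2}\cdot\frac{\alpha-(\rho-1)^2(\rho R)_\rho}{\alpha+(\rho-1)R}.
\]
The function $\rho R$ is increasing and convex. Hence the numerator of the second fraction decreases, and it is positive because it is positive at $k_*$. Both denominators increase. The claim follows.

By \eqref{Psi}, $\Psi(\sigma_*)=J^2/2$. Put $Z=\Psi/\Psi(\sigma_*)$ and $\lambda=-Z_\sigma(\sigma_*)>0$. By the change of variables in Lemma \ref{Klem}(1), the quantity
\[
\widehat Q(e_\pm,e_\pm)=J^2Q(q_k,q_k)+\int_0^\ell q_k\,dx
\]
is the constant term, as $\delta\to0$, of
\[
\frac1{|J|}\int_0^{\sigma_*-\delta}\frac{Z\,d\sigma}{(Z-1)^{3/2}}.
\]
Log-convexity gives $Z\ge e^{\lambda(\sigma_*-\sigma)}$, and $t(t-1)^{-3/2}$ decreases for $t>1$. Replacing $Z$ by this exponential therefore does not decrease the integral, and it leaves the divergent term unchanged. The new integral is elementary, and we obtain
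\[
\widehat Q(e_\pm,e_\pm)\le-\frac{2}{|J|\lambda\sqrt{e^{\lambda\sigma_*}-1}}<0.
\]

\emph{Step 4: conclusion.} By Lemma \ref{alg}, the Hessian is positive on nonzero smooth even pairs satisfying the linearized constraints. By Proposition \ref{spec}(1), it is positive on nonzero odd pairs with $\langle v,W'\rangle=0$. It is a compact perturbation of $\|v\|_{H^1}^2+\int_\T\varrho\eta^2dx$. The last paragraph of the proof of Proposition \ref{crit} therefore gives coercivity in $H^1\times L^2$ under the linearized constraints and $\langle v,W'\rangle=0$.

We now add a large multiple of the squared deviations of the three quantities \eqref{ncon}, as in Section \ref{pf}. This gives \eqref{lyap} for the pair $(w,\eta)$, and the theorem follows by conservation and continuity in time. \qed

\appendix
\section{Conservation of the functionals}\label{app}

Let $u$ be a smooth solution of \eqref{bf} with $m>0$, and use the notation \eqref{data}. Then $\rho_t+(u\rho)_x=0$, so $F_1$ is conserved. For every $b\neq0$, including $b=1$, we have $g-\rho g'=-m/b$. Therefore
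\[
g(\rho)_t+(ug(\rho))_x=-\frac1b\,mu_x=-\frac1{2b}(u^2-u_x^2)_x,
\]
and $F_2$ is conserved.

The function $\chi=1/\rho$ satisfies
\[
(\partial_t+u\partial_x)\chi=u_x\chi,\qquad(\partial_t+u\partial_x)\chi_x=u_{xx}\chi.
\]
The density of $F_3$ is $e=(\chi_x^2+\chi^2)/(2\chi)$. Since $u_{xx}=u-\chi^{-b}$,
\[
e_t+(ue)_x=u_{xx}\chi_x+u_x\chi=(u\chi)_x-\chi^{-b}\chi_x.
\]
The right side is an $x$-derivative, so $F_3$ is conserved. These conclusions extend to $H^3$ solutions with $m>0$ by approximation and Proposition \ref{wp1}.

Finally, for smooth solutions of \eqref{kdv}, integration by parts gives Kato's identity \cite{Ka}
\[
\frac d{dt}\int_\T\Big(u_{xx}^2-\frac53f'(u)u_x^2\Big)dx
=\int_\T\Big(\frac1{12}f^{(4)}(u)u_x^5+\frac53f'(u)f''(u)u_x^3\Big)dx.
\]
If $\|u\|_{H^1}$ is bounded, the inequality $\|u_x\|_{L^\infty}^2\le2\|u_x\|_{L^2}\|u_{xx}\|_{L^2}$ bounds the right side by $C(1+\|u_{xx}\|_{L^2}^2)$. By approximation and Gronwall's inequality, the $H^2$ norm of an $H^2$ solution cannot then blow up in finite time. This is the last assertion of Proposition \ref{wp2}.

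\end{document}
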